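\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\D}{\mathbb{D}}
\newcommand*{\cZ}{\mathcal{Z}_\Delta}
\newcommand*{\cU}{\mathcal{U}_\Delta}
\newcommand*{\cH}{\mathcal{H}_\Delta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{Zeros and hardness of approximation for the Ising model on bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Ising partition function on graphs of maximum degree $\Delta\geq 3$. We show that it is \#P-hard to approximate at each of its non-real zeros $\beta\neq\pm i$, except possibly at zeros on the boundary of the zero-free domain around $1$. This proves a conjecture of Galanis, Goldberg and Herrera-Poyatos for all zeros off that boundary. We also show that every zero is a limit of \#P-hard points. Consequently the domain on which Taylor interpolation gives an efficient algorithm cannot be enlarged.

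\medskip\noindent
{\footnotesize Keywords: Ising model, Fisher zeros, approximate counting, \#P-hardness.}
\end{abstract}

\section{Introduction}
For a graph $G=(V,E)$ and $\beta\in\C$, the partition function of the Ising model is
\[
Z(G;\beta):=\sum_{\sigma:V\to\{\pm1\}}\beta^{m(\sigma)},
\]
where $m(\sigma)$ is the number of edges whose two ends receive the same sign. (As in \cite{GGH}, graphs may have parallel edges and loops.) We fix an integer $\Delta\geq3$ and write
\[
x:=\frac{\beta-1}{\beta+1}.
\]
We consider two computational problems. In both the input is a graph $G$ of maximum degree at most $\Delta$ with $Z(G;\beta)\neq0$. The first asks for $|Z(G;\beta)|$ within a factor $1.01$, and the second asks for an argument of $Z(G;\beta)$ within $\pi/3$. An algebraic number $\beta$ is called \emph{$\Delta$-hard} if both problems are \#P-hard.

Algorithms for these problems depend on the location of the zeros. Let $\cZ$ be the set of all $\beta$ such that $Z(G;\beta)=0$ for some graph $G$ of maximum degree at most $\Delta$. Galanis, Goldberg and Herrera-Poyatos \cite[Theorem 1]{GGH} showed that $\cZ$ contains no point with $|x|\leq\tan(\pi/(4\Delta-4))$. So we can define $\cU$ to be the connected component of $\C\setminus\overline{\cZ}$ containing $1$. On $\cU$ the interpolation method of Barvinok \cite{B16} and Patel and Regts \cite{PR17} gives a fully polynomial time approximation scheme (FPTAS).

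One would like to know whether, conversely, zeros force hardness. For the independence polynomial, de Boer, Buys, Guerini, Peters and Regts \cite{BBGPR}, building on \cite{BGGS}, proved that every zero is a limit of \#P-hard points. Related results for the ferromagnetic Ising model as a function of the external field appear in \cite{BGPR}. These proofs attach rooted trees to vertices. Without an external field this only multiplies the partition function by a constant, and less is known. It is shown in \cite{GGH} that an algebraic $\beta\notin\R\cup\{\pm i\}$ is $\Delta$-hard if $|x|>1/\sqrt{\Delta-1}$, and also if it is a zero for a graph of maximum degree at most $\Delta-1$. Conjecture 7 of \cite{GGH} states that the spare unit of degree is not needed, that is, every $\beta\in\cZ\setminus(\R\cup\{\pm i\})$ is $\Delta$-hard.

We prove this conjecture for every zero that does not touch the domain $\cU$.

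\begin{theorem}\label{thm:main}
Let $\Delta\geq3$ and let $\beta\in\cZ\setminus(\R\cup\{\pm i\})$. If $\beta\notin\partial\cU$, then $\beta$ is $\Delta$-hard.
\end{theorem}

\begin{rem}
We do not prove the whole conjecture, since zeros on $\partial\cU$ are not covered. Our proof does restrict these further. If $\beta$ is a counterexample and $Z(G;\beta)=0$ for a graph $G$ of maximum degree at most $\Delta$, then all nonzero numbers $Z(G-e;\beta)$, $e\in E(G)$, have the same argument; see Proposition~\ref{pr:aligned}.
\end{rem}

The next result has no exceptional zeros. It is the counterpart for the Ising model of the hardness theorem in \cite{BBGPR}. Part (i) is a standard consequence of \cite{B16,PR17} and is included for comparison.

\begin{theorem}\label{thm:closure}
Let $\Delta\geq3$.
\begin{itemize}
\item[(i)] For each algebraic $\beta\in\cU$ there is an FPTAS for $Z(\cdot\,;\beta)$ on graphs of maximum degree at most $\Delta$.
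\item[(ii)] There is an open set $\cH\subseteq\C\setminus\R$, all of whose algebraic points are $\Delta$-hard, such that $\overline{\cZ}\subseteq\overline{\cH}$. In the half-plane $\re\beta>0$ the sets $\overline{\cZ}$ and $\overline{\cH}$ coincide.
\end{itemize}
\end{theorem}

It follows that $\cU$ is maximal. A connected open set that properly contains $\cU$ must meet $\partial\cU\subseteq\overline{\cZ}$, and so it contains a disc all of whose algebraic points are $\Delta$-hard.

It is also asked in \cite{GGH} how to remove the square root from the bound $1/\sqrt{\Delta-1}$. Up to a constant factor this turns out to be easy, because parallel edges are allowed. Part (i) below extends to all non-real $\beta$ a thickening argument that Mann and Minko \cite{MM} used for particular couplings. The bound is within a factor $4$ of the zero-free radius quoted above.

\begin{proposition}\label{pr:explicit}
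Let $\Delta\geq3$. An algebraic $\beta\notin\R\cup\{\pm i\}$ is $\Delta$-hard if
\begin{itemize}
\item[(i)] $|x|>\pi/(\Delta-1)$, or
\item[(ii)] $|\beta|=1$ and $|x|>\tan(\pi/(2\Delta))$.
\end{itemize}
\end{proposition}

Let us indicate why one unit of degree matters in Theorem~\ref{thm:main}. If a graph with vanishing partition function has vertices of degree less than $\Delta$, we can connect it to other graphs and in effect divide by zero. If it is $\Delta$-regular, we must first remove an edge, and this destroys the zero. The gadget that remains is exactly as strong as a single edge, so it amplifies nothing. The simplest example consists of two vertices joined by $\Delta$ edges, with partition function $2\beta^\Delta+2$. Its zero $e^{i\pi/\Delta}$ is an endpoint of the arc in Proposition~\ref{pr:explicit}(ii), and we have not been able to decide this case.

\begin{ques}
Is $e^{i\pi/\Delta}$ a $\Delta$-hard point?
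\end{ques}

\medskip\noindent
{\bf Organization} In Section~\ref{sec:criterion} we give a criterion for hardness, and in Section~\ref{sec:main} we study a zero at which this criterion fails. The main idea is that the edge weights that can be simulated at such a zero form, after rescaling, a compact semigroup. This semigroup is invariant under a parabolic M\"obius transformation, which forces it to contain a zero-free open set joining the zero to $\beta=1$. Theorem~\ref{thm:closure} and Proposition~\ref{pr:explicit} are proved in Section~\ref{sec:rest}.

\section{A criterion for hardness}\label{sec:criterion}
We first introduce weighted graphs and two-terminal graphs, and then state the criterion.

A loop only multiplies $Z(G;\beta)$ by $\beta$, so we assume from now on that graphs have no loops. For a graph $G=(V,E)$ and weights $w:E\to\C$ define
\begin{equation}\label{eq:P}
P(G,w):=2^{-|V|}\sum_{\sigma}\prod_{e=uv\in E}(1+w_e\sigma_u\sigma_v)=\sum_{\substack{F\subseteq E\\ F\text{ even}}}\ \prod_{e\in F}w_e ,
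\end{equation}
where $F$ is \emph{even} if every vertex has even degree in $(V,F)$. We write $P(G,z)$ when all weights equal $z$. For $\beta\neq-1$ we have
\begin{equation}\label{eq:ZP}
Z(G;\beta)=2^{|V|}\Big(\frac{\beta+1}{2}\Big)^{|E|}P(G,x).
\end{equation}
The map $\beta\mapsto x$ sends the half-plane $\re\beta>0$ onto the open unit disc $\D$, sends $1$ to $0$, and sends non-real numbers to non-real numbers.

A \emph{network} is a graph $H$ of maximum degree at most $\Delta$ with two distinct terminals $s,t$, each of degree at most $\Delta-1$. It is a \emph{gadget} if both terminals have degree $1$. Given weights $w$ on $H$, average the product in \eqref{eq:P} over the signs of all non-terminal vertices. The result is unchanged if both $\sigma_s$ and $\sigma_t$ are negated, so it has the form
\[
a(H,w)+b(H,w)\,\sigma_s\sigma_t .
\]
Note that $a(H,w)=P(H,w)$.

\begin{df}
A number $x\in\D$ is \emph{tame} if $|x\,b(H,x)|\leq|a(H,x)|$ for every network $H$. Otherwise it is \emph{wild}.
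\end{df}

The wild numbers form an open subset of $\D$. The criterion is as follows.

\begin{theorem}\label{thm:criterion}
Let $\beta$ be algebraic and non-real with $\re\beta>0$. If $x$ is wild, then $\beta$ is $\Delta$-hard.
\end{theorem}

\subsection{Operations on networks}
We need four standard facts, each of which follows directly from the definitions. Suppose two weighted networks have pairs $(a,b)$ and $(a',b')$. Their series composition has the pair $(aa',bb')$, and their parallel composition has the pair $(aa'+bb',\,ab'+ba')$.

Next, let $G$ have maximum degree at most $\Delta$ and let $e$ be an edge of $G$. Then $G-e$ is a network whose terminals are the ends of $e$, and
\begin{equation}\label{eq:delete}
P(G,w)=a(G-e,w)+w_e\,b(G-e,w).
\end{equation}

Finally, if $H$ is a gadget with $a(H,x)\neq0$, we call $y=b(H,x)/a(H,x)$ its \emph{value}. Replace an edge of weight $y$ in a weighted graph or network by a copy of $H$ with all weights $x$. This multiplies $P$, $a$ and $b$ by the same nonzero number $a(H,x)$, and it does not change the degree of any existing vertex.

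\subsection{Proof of Theorem~\ref{thm:criterion}}
We reduce from the following result.

\begin{theorem}[{\cite[Theorem 3]{GGH}}]\label{thm:GGH}
Let $\Delta\geq3$ and let $\beta\notin\R\cup\{\pm i\}$ be algebraic with $|\beta-1|/|\beta+1|>1/\sqrt{\Delta-1}$. Then $\beta$ is $\Delta$-hard.
\end{theorem}

As noted in \cite{GGH}, hardness is unaffected if $1.01$ and $\pi/3$ are replaced by any constants in $(1,\infty)$ and $(0,\pi/2)$ respectively; see \cite[Lemma 3.2]{GG}.

Let $H$ be a network whose pair $(a,b)$ at $x$ satisfies $|xb|>|a|$. We may assume that $a\neq0$. Indeed, if $a=0$ we add a pendant edge at each terminal and put the resulting gadget in parallel with a path of two edges. The terminals now have degree $2\leq\Delta-1$ and the pair is $(x^4b,x^2b)$. This pair satisfies the same strict inequality since $0<|x|<1$.

Join $m$ copies of $H$ in a row by single edges and add a pendant edge at both ends. This is a gadget of value $y_0=x(xb/a)^m$, and we choose $m$ so that $|y_0|>1/|x|$. Adding one more edge in series gives a gadget of value $xy_0$. As $x$ is not real, one of these two gadgets has a non-real value $y$, and $|y|>1$.

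Put $\beta'=(1+y)/(1-y)$. This number is algebraic and non-real, and it differs from $\pm i$ because $|y|\neq1$. So $\beta'$ is $\Delta$-hard by Theorem~\ref{thm:GGH}. Given a graph $G$ of maximum degree at most $\Delta$, replace each edge by the gadget of value $y$. The resulting graph $G'$ has maximum degree at most $\Delta$, and by \eqref{eq:ZP}
\[
Z(G';\beta)=c^{|E(G)|}Z(G;\beta')
\]
for a fixed nonzero algebraic number $c$. Hence an approximation to the modulus or argument of $Z(G';\beta)$ gives one for $Z(G;\beta')$, with an arbitrarily small loss in accuracy. This proves the theorem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
In view of Theorem~\ref{thm:criterion} we have to understand tame zeros. We will prove the following.

\begin{proposition}\label{pr:tame}
Let $\beta\in\cZ$ be non-real with $\re\beta>0$. If $x$ is tame, then $\beta\in\partial\cU$.
\end{proposition}

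Until this proposition has been proved we fix such a $\beta$ with $x$ tame. Let $T$ be the closure of the set of values of gadgets, and put
\[
K:=\{q\in\C: xq\in T\}.
\]
A path with $k$ edges has value $x^k$, so $0,1\in K$.

\begin{lemma}\label{lem:T}
Let $H$ be a network with weights in $T$ and with pair $(a,b)$. Let $y,y'\in T$. Then
\begin{itemize}
\item[(i)] $|xb|\leq|a|$;
\item[(ii)] $yy'\in T$, and if $a\neq0$ then $yy'b/a\in T$;
\item[(iii)] if $|y|<|x|$, then $P(G,y)\neq0$ for every graph $G$ of maximum degree at most $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity it suffices to prove (i) and (ii) when $y$, $y'$ and all weights are values of gadgets. Substitute these gadgets for the edges of $H$. We obtain a network with all weights $x$ whose pair is a nonzero multiple of $(a,b)$, so (i) follows from tameness. Placing this network in series between the gadgets for $y$ and $y'$ gives a gadget of value $yy'b/a$. The two gadgets alone, in series, have value $yy'$. This proves (ii).

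For (iii) we use induction on the number of edges, noting that $P(G,y)=1$ if there are none. Otherwise \eqref{eq:delete} gives $P(G,y)=a+yb$, where $(a,b)$ is the pair of $G-e$ with all weights $y$. By induction $a\neq0$, and by (i) we have $|yb|\leq|y/x|\,|a|<|a|$.
\end{proof}

So far we have not used that $\beta$ is a zero. Removing one edge from a graph with vanishing partition function turns $K$ into a semigroup.

\begin{lemma}\label{lem:semigroup}
The set $K$ is a closed subset of $\overline{\D}$, it is closed under multiplication, and $K=-K$.
\end{lemma}

\begin{proof}
Among the graphs of maximum degree at most $\Delta$ with $P(G,x)=0$ choose one with fewest edges, and let $e$ be an edge of it. By minimality and \eqref{eq:delete}, the pair $(a,b)$ of $G-e$ satisfies $a\neq0$ and $b/a=-1/x$. Lemma~\ref{lem:T}(ii) now shows that $-qq'\in K$ for all $q,q'\in K$. Taking $q'=1$ gives $K=-K$, and hence $K$ is closed under multiplication. Lemma~\ref{lem:T}(i), applied to a single edge, shows that $K$ is bounded. A bounded multiplicative semigroup lies in $\overline{\D}$.
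\end{proof}

Next we remove two edges. It is convenient to work with
\[
L:=\Big\{\frac1{1-q}: q\in K\setminus\{1\}\Big\},
\]
which by Lemma~\ref{lem:semigroup} lies in the half-plane $\re\zeta\geq1/2$. A \emph{signed zero} is a graph $G$ of maximum degree at most $\Delta$, together with weights $w_e\in\{x,-x\}$, such that $P(G,w)=0$. Given a signed zero and distinct edges $e,f$, multiply $w_e$ by a variable $p$ and $w_f$ by a variable $q$. Then $P$ becomes a polynomial
\begin{equation}\label{eq:ABCD}
A+Bp+Cq+Dpq,\qquad\text{where } A+B+C+D=0 .
\end{equation}
Here $A+C=P(G-e,w)$ and $A+B=P(G-f,w)$.

\begin{lemma}\label{lem:affine}
If $A+B$ and $A+C$ are both nonzero, then $L$ is mapped into itself by
\[
\zeta\mapsto\frac{(A+C)\zeta-C}{A+B}\qquad\text{and by}\qquad \zeta\mapsto\frac{(A+B)\zeta-B}{A+C}.
\]
\end{lemma}

\begin{proof}
Let $q\in K\setminus\{1\}$ and consider the network $G-e$ with the weight of $f$ changed to $qw_f$. All its weights lie in $T$, since $K=-K$. By \eqref{eq:delete} its pair satisfies $a=A+Cq$ and $w_eb=B+Dq$. By \eqref{eq:ABCD},
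\[
a+w_eb=(A+B)(1-q)\neq0 .
\]
Since $|w_eb|\leq|a|$ by Lemma~\ref{lem:T}(i), it follows that $a\neq0$. Lemma~\ref{lem:T}(ii) with $y=x$ and $y'=-w_e$ shows that $q':=-w_eb/a$ belongs to $K$. We have $q'\neq1$, and writing $\zeta=1/(1-q)$ we get
\[
\frac1{1-q'}=\frac{A+Cq}{(A+B)(1-q)}=\frac{(A+C)\zeta-C}{A+B}.
\]
The second map is obtained by exchanging $e$ and $f$.
\end{proof}

The two maps in Lemma~\ref{lem:affine} have reciprocal slopes, so their composition is a translation. We now show that this translation can be chosen to be nontrivial.

\begin{lemma}\label{lem:translation}
There exists $\kappa\neq0$ such that $L+\kappa\subseteq L$.
\end{lemma}

\begin{proof}
Call a signed zero \emph{minimal} if no signed zero has fewer edges. A minimal signed zero exists because $\beta\in\cZ$, and by \eqref{eq:P} it has at least two edges. For any two of its edges the numbers $A+B$ and $A+C$ are nonzero, so Lemma~\ref{lem:affine} applies. The first map followed by the second is
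\[
\zeta\mapsto\zeta-\frac{B+C}{A+C}.
\]
We are done unless $B+C=0$ for every minimal signed zero and every pair of its edges.

Suppose that this is the case. At $p=q=-1$ the polynomial \eqref{eq:ABCD} equals $-2(B+C)=0$. So negating any two weights of a minimal signed zero $(G,w)$ gives another minimal signed zero. By repeating this we find that $P(G,\varepsilon w)=0$ for every $\varepsilon\in\{\pm1\}^{E}$ with $\prod_e\varepsilon_e=1$, where $E=E(G)$.

The average of $\prod_{e\in F}\varepsilon_e$ over these $\varepsilon$ is $1$ if $F\in\{\emptyset,E\}$, and is $0$ otherwise. By \eqref{eq:P} the average of $P(G,\varepsilon w)$ is therefore $1$ or $1\pm x^{|E|}$. This is nonzero because $|x|<1$, a contradiction.
\end{proof}

Combining the translation with the semigroup property yields a curve in $K$.

\begin{lemma}\label{lem:spiral}
Let $\kappa$ be as in Lemma~\ref{lem:translation}. Then $e^{-s/\kappa}\in K$ for all $s\geq0$. Moreover, $\re\kappa>0$ or $K=\overline{\D}$.
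\end{lemma}

\begin{proof}
As $0\in K$, we have $1+m\kappa\in L$ for every integer $m\geq0$. By Lemma~\ref{lem:semigroup}, $K$ contains
\[
\lim_{m\to\infty}\Big(1-\frac1{1+m\kappa}\Big)^{\lfloor sm\rfloor}=e^{-s/\kappa}.
\]
Since $K\subseteq\overline{\D}$, this also shows that $\re\kappa\geq0$.

Suppose that $\re\kappa=0$. Then $K$ contains the unit circle, so it is invariant under rotations. Let $h$ be the M\"obius transformation defined by
\begin{equation}\label{eq:h}
\frac1{1-h(q)}=\frac1{1-q}+\kappa .
\end{equation}
It maps $K$ into $K$. As $\re\kappa=0$, it is an isometry of $\D$ in the hyperbolic metric. Let $\delta>0$ be the hyperbolic distance from $0$ to $h(0)$.

If $K$ contains a point at distance $r$ from $0$, then it contains the circle of radius $r$ about $0$, and hence the circle of radius $r$ about $h(0)$. The distances from $0$ to the points of this last circle fill the interval $[\,|r-\delta|,\,r+\delta\,]$. Taking $r=0,\delta,2\delta,\ldots$ in turn, we see that every distance occurs in $K$. Hence $K=\overline{\D}$.
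\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:tame}]
Let $U$ be the image of $\cU$ under $\beta\mapsto x$, and let $O$ be the interior of $K$. Then $O\subseteq\D$. By Lemma~\ref{lem:T}(iii), the open set $xO$ contains no zero of $P(G,\cdot)$ for any graph $G$ of maximum degree at most $\Delta$. So it does not meet the closure of the set of these zeros. Consequently, every path in $xO$ that meets $U$ lies entirely in $U$. Recall also that $U$ contains a neighbourhood of $0$.

Since $x\notin U$, it suffices to prove that $x\in\overline U$. If $K=\overline{\D}$, then $x\D\subseteq U$ and we are done. By Lemma~\ref{lem:spiral} we may therefore assume that $\re\kappa>0$. We show that $O$ is nonempty, that $1\in\overline O$, and that $xO\subseteq U$.

For $s,s'>0$ the numbers $y=xe^{-s/\kappa}$ and $y'=x^2e^{-s'/\kappa}$ belong to $T$. Apply Lemma~\ref{lem:T}(ii) to two parallel edges of weights $y$ and $y'$, with a pendant edge of weight $x$ at each terminal. This gives
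\[
g(s,s'):=x^2\,\frac{y+y'}{1+yy'}\in T .
\]
Both partial derivatives of $g$ are nonzero, and at $s'=s$ their ratio is
\[
\frac{\partial g/\partial s'}{\partial g/\partial s}=\frac{y'(1-y^2)}{y(1-y'^2)}=x\,\frac{1-y^2}{1-x^2y^2}.
\]
As $s\to\infty$ this tends to the non-real number $x$. So for large $s$ the two derivatives are linearly independent over $\R$. By the inverse function theorem the image of $g$ contains an open set, and hence $O\neq\emptyset$.

The map $h$ of \eqref{eq:h} is a homeomorphism of the Riemann sphere that maps $K$ into $K$, so it maps $O$ into $O$. For $q\in O$ we have $1/(1-h^m(q))=1/(1-q)+m\kappa\to\infty$ as $m\to\infty$. Thus $h^m(q)\to1$, and $1\in\overline O$.

Multiplication by $e^{-s/\kappa}$ is also a homeomorphism that maps $K$ into $K$. So for every $q\in O$ the path $s\mapsto xqe^{-s/\kappa}$, $s\geq0$, stays in $xO$. It tends to $0$, so it meets $U$, and therefore $xq\in U$. Thus $xO\subseteq U$, and as $1\in\overline O$ we conclude that $x\in\overline U$.
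\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $\beta$ is algebraic, being a root of a nonzero integer polynomial. If $\re\beta\leq0$, then $|x|\geq1$ and Theorem~\ref{thm:GGH} applies. If $\re\beta>0$, then $x$ is wild by Proposition~\ref{pr:tame}, and Theorem~\ref{thm:criterion} applies.
\end{proof}

The same lemmas give a test that can be carried out on a single graph, and that also applies to zeros on $\partial\cU$.

\begin{proposition}\label{pr:aligned}
Let $\beta\notin\R\cup\{\pm i\}$, and let $G$ be a graph of maximum degree at most $\Delta$ with $Z(G;\beta)=0$. Suppose that $G$ has edges $e,f$ such that $Z(G-e;\beta)$ and $Z(G-f;\beta)$ are nonzero and have different arguments. Then $\beta$ is $\Delta$-hard.
\end{proposition}

\begin{proof}
As above, it suffices to obtain a contradiction when $\re\beta>0$ and $x$ is tame. Put $\rho=Z(G-e;\beta)/Z(G-f;\beta)$. By \eqref{eq:ZP} and Lemma~\ref{lem:affine}, for each integer $j\geq0$ there is a $c_j$ such that $\rho^jL+c_j\subseteq L$.

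By Lemma~\ref{lem:spiral} there is a $\lambda$ with $\re\lambda>0$ such that $1+m\lambda\in L$ for all integers $m\geq0$: take $\lambda=1$ if $K=\overline{\D}$, and $\lambda=\kappa$ otherwise. Since $L$ lies in the right half-plane, letting $m\to\infty$ gives $\re(\omega^j\lambda)\geq0$ for all $j\geq0$, where $\omega=\rho/|\rho|\neq1$.

If $\omega$ is a root of unity, these numbers sum to zero over a period, while the one with $j=0$ is positive. Otherwise the powers of $\omega$ are dense in the unit circle. In both cases one of the numbers is negative, a contradiction.
\end{proof}

\section{Proofs of Theorem~\ref{thm:closure} and Proposition~\ref{pr:explicit}}\label{sec:rest}
For the algorithm we use the following result of Patel and Regts; see \cite{PR17} and \cite[Theorem 2.1]{PR19}.

\begin{theorem}\label{thm:coef}
Let $p(G)=\sum_ie_i(G)z^i$ be a polynomial invariant of simple graphs that has constant term $1$ and is multiplicative over disjoint unions. Suppose that $e_i(G)$ is a linear combination of the numbers of induced copies in $G$ of graphs on at most $i$ vertices, and that each coefficient in this combination can be computed in time $2^{O(i)}$. Then for an $n$-vertex graph $G$ of bounded maximum degree, $e_1(G),\ldots,e_m(G)$ can be computed in time $2^{O(m)}n$.
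\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:closure}(i)]
An even set of $i$ edges covers at most $i$ vertices. The number of even sets of $i$ edges that cover all vertices of a given graph on at most $i$ vertices can be found in time $2^{O(i)}$, by dynamic programming over its edges. So Theorem~\ref{thm:coef} applies to $P(G,z)$. If $G$ has parallel edges we first subdivide every edge once, which replaces $z$ by $z^2$.

We may assume that $x\neq0$. Let $U$ again be the image of $\cU$. This plane domain omits $\pm1$, so its universal cover is $\D$. Composing the covering map with an automorphism of $\D$ and rescaling, we obtain $r>1$ and a holomorphic map from a neighbourhood of $\{|t|\leq r\}$ to $U$ that sends $0$ to $0$ and $1$ to $x$. Approximating its Taylor series and adjusting the linear term gives a polynomial $g$ with algebraic coefficients and the same properties.

The polynomial $t\mapsto P(G,g(t))$ has constant term $1$, has degree at most $N=|E(G)|\deg g$, and has no zeros with $|t|\leq r$. Factorizing it shows that the Taylor polynomial of order $m$ of its logarithm differs from that logarithm at $t=1$ by at most $Nr^{-m}/(r-1)$. For relative error $\varepsilon$ it thus suffices to take $m=O(\log(N/\varepsilon))$. This Taylor polynomial is determined by the first $m$ coefficients of $P(G,\cdot)$, which we can compute in time polynomial in $n/\varepsilon$.
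\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}(ii)]
Let $\cH$ consist of the non-real $\beta$ such that either $\re\beta<0$, or $\re\beta>0$ and $x$ is wild. This set is open, and its algebraic points are $\Delta$-hard by Theorems~\ref{thm:criterion} and~\ref{thm:GGH}. Its closure contains the half-plane $\re\beta\leq0$, as well as every $\beta$ for which $x$ is wild. It remains to show that, inside $\D$, the zeros and the wild numbers have the same closure.

Let $x\in\D$ be a zero. Choose $G$ with $P(G,x)=0$ and fewest edges, and put $H=G-e$ for an edge $e$. The rational function
\[
R(z):=\frac{z\,b(H,z)}{a(H,z)}
\]
satisfies $R(0)=0$ and $R(x)=-1$, so it is not constant. By the open mapping theorem there are points $z$ arbitrarily close to $x$ with $|R(z)|>1$, and these points are wild.

Conversely, let $H$ be a network showing that $x$ is wild. Let $W\subseteq\D$ be a disc around $x$ on which $|z\,b(H,z)|>|a(H,z)|$, and suppose that $W$ contains no zero. Then $a(H,z)\neq0$ on $W$, so the function $R$ defined as above is holomorphic there, with $|R|>1$.

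The positive function $\log|R(z)|/\log(1/|z|)$ is not constant on $W$. Otherwise the rational function $zR'(z)/R(z)$ would be a negative constant, whereas its value at $0$ is the order of vanishing of $R$ there. Hence there are positive integers $k,m$ such that $F(z)=z^kR(z)^m$ has modulus less than $1$ at one point of $W$ and greater than $1$ at another. The connected open set $F(W)$ then contains an arc of the unit circle. So $F(z)^j=-1$ for some $z\in W$ and some integer $j\geq2$.

Join $jm$ copies of $H$ in a cycle by single edges, and subdivide one of these edges $jk$ times. The resulting graph $G$ has maximum degree at most $\Delta$, and
\[
P(G,z)=a(H,z)^{jm}\big(1+F(z)^j\big)=0 .
\]
This contradiction shows that $x$ lies in the closure of the zeros.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:explicit}]
(i) By Theorem~\ref{thm:GGH} we may assume that $\pi/(\Delta-1)<|x|\leq1/\sqrt{\Delta-1}$, which forces $\Delta\geq11$. Put $J=\artanh x$, so that $\beta=e^{2J}$. Comparing Taylor series gives
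\[
\arctan|x|\leq|J|\leq\artanh(1/\sqrt{10})<1/3 .
\]
Since $\arctan u\geq0.967u$ for $0\leq u\leq\pi/10$, we have
\[
\lfloor\Delta/3\rfloor\,|J|\geq\frac{\Delta-2}{3}\cdot\frac{0.967\,\pi}{\Delta-1}>0.9 .
\]
Let $j$ be the least integer with $j|J|>0.9$. Then $3j\leq\Delta$ and $0.9<|jJ|<\pi/2$.

As $0<|\im jJ|<\pi/2$ and $|jJ|\neq\pi/4$, the number $\beta^j=e^{2jJ}$ is neither real nor $\pm i$. Moreover $|\tanh jJ|>1/\sqrt2$. Indeed, $\tanh$ is injective on the strip $|\im z|<\pi/2$, so otherwise we would have $|jJ|\leq\artanh(1/\sqrt2)<0.9$. Thus $\beta^j$ is $3$-hard by Theorem~\ref{thm:GGH}. Replacing every edge of a graph $G$ of maximum degree at most $3$ by $j$ parallel edges gives a graph $G'$ of maximum degree at most $\Delta$ with $Z(G';\beta)=Z(G;\beta^j)$. So $\beta$ is $\Delta$-hard.

(ii) By Theorem~\ref{thm:GGH} we may assume that $|x|<1$. Then $x=\pm i\tan\theta$ with $\pi/(2\Delta)<\theta<\pi/4$. Choose $j$ with $j\theta\leq\pi/2<(j+1)\theta$, so that $1\leq j\leq\Delta-1$. For the network consisting of $j$ parallel edges we have
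\[
|a|-|xb|=\frac{\cos j\theta-\tan\theta\,\sin j\theta}{\cos^j\theta}=\frac{\cos(j+1)\theta}{\cos^{j+1}\theta}<0 .
\]
Hence $x$ is wild, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Concluding remarks}
Our proof of Proposition~\ref{pr:explicit} relies on parallel edges. In Theorem~\ref{thm:main} and Proposition~\ref{pr:aligned} they can be avoided whenever $\beta$ is a zero for a simple graph. Take such a simple graph $G$ with fewest edges, join two copies of $G-e$ by an edge, and add a pendant edge at both ends. This is a simple gadget with non-adjacent terminals and value $x^3(-1/x)^2=x$. Substituting it for every edge turns any instance into an equivalent simple one, so hardness then holds for simple graphs.

Two cases are left open by our results. The first is the boundary $\partial\cU$, where the conjecture of \cite{GGH} would follow if no non-real zero were tame. The second concerns components of $\C\setminus\overline{\cZ}$ other than $\cU$, and the points of $\overline{\cZ}$ that lie in neither $\cZ$ nor $\cH$. We do not know whether such components exist; for the independence polynomial it is conjectured in \cite{BBGPR} that they do not.

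\end{document}
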